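\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem-mainIntro}{Theorem~\ref{thm:main}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}[lemma]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\vr}[2]{\mathrm{VR}(#1;#2)}
\newcommand{\vrm}[2]{\mathrm{VR}^\mathrm{m}(#1;#2)}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\wH}{\widetilde{H}}

\title{Vietoris--Rips complexes of a flat 3-torus are universal}
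\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\small
We study the Vietoris--Rips complexes of closed Riemannian manifolds at large scales.
For the circle, these complexes are homotopy equivalent to odd spheres.
We show that in dimension three they can be arbitrarily complicated.
There is a flat 3-torus $M$ such that, for every nonempty finite complex $K$, some suspension of $K$ is a homotopy retract of $\vr{M}{r}$ for all $r$ in an open interval.
One may take $M$ to be the product of a circle with any flat 2-torus from a dense $G_\delta$ set.
In particular, torsion of every order occurs in the persistent homology of this one manifold.
We deduce that every closed manifold of dimension at least four has a Riemannian metric with the same property.
\end{abstract}

\maketitle

\section{Introduction}

How complicated can a simple manifold look when it is viewed at a coarse resolution?
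The Vietoris--Rips complex $\vr{M}{r}$, whose simplices are the finite subsets of $M$ of diameter less than $r$, makes this question precise.
The answer matters in topological data analysis, because the persistent homology of denser and denser samples of $M$ converges to that of the filtration $\vr{M}{-}$~\cite{CDO}.

At small scales $\vr{M}{r}$ is homotopy equivalent to $M$, by a theorem of Hausmann~\cite{Hausmann}.
Much work has gone into finding out what happens afterwards.
Adamaszek and Adams~\cite{AA} showed that the complexes of the circle run through the homotopy types $S^1,S^3,S^5,\ldots$, and it follows that a product of circles with the $\ell^\infty$ metric gives products of odd spheres.
For round spheres there are results on the first change of homotopy type~\cite{Katz,AAF,LMO} and bounds on the connectivity~\cite{ABV}.
M\'emoli and Wang~\cite{MW} proved that the homotopy type can only change at critical values of the diameter function, and that a closed real-analytic manifold has a finite barcode in each positive degree.
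Adams, Frick, and Virk~\cite{AFV} ask what the persistent homology of a manifold is as the scale grows.
With this question in mind, they compare $\vr{M}{r}$ with the metric thickening $\vrm{M}{r}$ of~\cite{AAF}, in which the vertices of a simplex can move continuously.
Their isomorphism of homotopy groups has since been improved to a weak equivalence~\cite{Gillespie} and, for manifolds, to a homotopy equivalence~\cite{AKV}.

The example of the circle suggests that a very symmetric manifold should produce a short list of familiar homotopy types.
We show that this fails as badly as possible, for a manifold that is flat, homogeneous, and three-dimensional.
Call a closed Riemannian manifold $M$ \emph{universal} if for every nonempty finite complex $K$ there are an integer $j\ge0$ and a nonempty open interval of scales $r$ such that the suspension $\Sigma^jK$ is a homotopy retract of $\vr{M}{r}$.

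\begin{theorem-mainIntro}
Fix a circle $S^1$ of any length.
For every flat 2-torus $T$ in a dense $G_\delta$ set, the Riemannian product $M=T\times S^1$ is universal.
The intervals of scales can be chosen arbitrarily close to $\diam(M)$.
\end{theorem-mainIntro}

For such an $M$, every finitely generated abelian group is a direct summand of an integral homology group of some $\vr{M}{r}$.
Every nonzero Steenrod operation, at every prime, acts nontrivially on the cohomology of some $\vr{M}{r}$.
So a description of these complexes as wedges of spheres, or of products of spheres, is impossible.
Universality does not depend on the topology of the torus: in Corollary~\ref{cor:all} we find a universal metric on every closed manifold of dimension at least four.

Every finite complex is known to be homotopy equivalent to a Vietoris--Rips complex of a finite subset of some Euclidean space~\cite{AFVak}.
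There the metric space is built from the complex.
In Theorem~\ref{thm:main} the manifold is chosen once, and only the scale depends on $K$.
The statement is in the spirit of Mn\"ev's universality theorem~\cite{Mnev}.
Our tori come from a Baire category argument, and we do not decide whether the cubic torus or a round sphere is universal.

Here is the idea of the proof.
We find a large cyclic subgroup $F\subseteq M$, the \emph{frame}, which is a critical configuration for the diameter, as the regular odd polygons are in the circle~\cite{Katz}.
At scales just above its diameter the frame is rigid.
The only points that can be added to it lie near a finite set of sites, and the pairs of sites that are too far apart form a periodic graph.
The independence complex of this graph has a suspension of $K$ as a retract.
When any one point is removed, the frame becomes flexible, and this lets us close the retract up to a cycle.
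The last step moves points continuously, so it takes place in the metric thickening.

Section~\ref{sec:prelim} collects notation and standard tools.
Section~\ref{sec:graph} encodes a finite complex in a subgraph of the square grid.
In Section~\ref{sec:frame} we study the frame in tori that satisfy certain arithmetic conditions, which we call tuned.
We prove Theorem~\ref{thm:main} in Section~\ref{sec:main}.
The proof needs tuned tori to be dense, which is Theorem~\ref{thm:dense} in Section~\ref{sec:dense}.
Section~\ref{sec:conclusion} lists some questions.

\section{Preliminaries}
\label{sec:prelim}

\subsection*{Vietoris--Rips complexes and thickenings}

Let $X$ be a compact metric space.
The thickening $\vrm{X}{r}$ consists of the finitely supported probability measures on $X$ whose support has diameter less than $r$, with the 1-Wasserstein metric.
Convergence in this metric is convergence of the integrals of all continuous functions.
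Gillespie~\cite[Theorem~1]{Gillespie} proved that the natural bijection $\vr{X}{r}\to\vrm{X}{r}$ is a weak homotopy equivalence.

A space $Y$ is a \emph{homotopy retract} of $Z$ if there are maps $Y\to Z\to Y$ whose composition is homotopic to the identity.
By Gillespie's theorem, a finite complex that is a homotopy retract of $\vrm{X}{r}$ is also a homotopy retract of $\vr{X}{r}$.

\subsection*{Suspensions and stable maps}

Suspensions are unreduced, so $\Sigma^jK=S^{j-1}*K$, and this space is $(j-1)$-connected when $K$ is nonempty.
A join of maps is nullhomotopic if one of the maps is.
We write $\Delta^V$ for the simplex with vertex set $V$.
We use two facts from stable homotopy theory.
\begin{itemize}
\item (Freudenthal.) If $Y$ is $(j-1)$-connected and $Q$ is a finite complex of dimension at most $2j-2$, then every stable map $Q\to Y$ is represented by a map.
\item (Transfer; see~\cite[Chapter~4]{AdamsJF}.) Let $(\widetilde X,\widetilde X_0)\to(X,X_0)$ be a regular covering of finite CW pairs with finite deck group $F$.
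There is a stable map $X/X_0\to\widetilde X/\widetilde X_0$ such that the composition $\widetilde X/\widetilde X_0\to X/X_0\to\widetilde X/\widetilde X_0$ is $\sum_{\gamma\in F}\gamma$.
\end{itemize}

\subsection*{Independence complexes}

Graphs are simple, and $\sim$ denotes adjacency.
The faces of the \emph{independence complex} $\Ind(G)$ are the sets of pairwise nonadjacent vertices.
Disjoint unions of graphs correspond to joins of complexes.
In the product $G\times G'$ we have $(x,u)\sim(x',u')$ when $x\sim x'$ and $u\sim u'$.
The cycle $C_n$ has vertex set $\Z/n$.

We say that $G$ \emph{retracts} onto an induced subgraph $G'$ if there is a map $\psi$ from the vertices of $G$ to those of $G'$ that fixes $G'$ and such that $\psi(u)\sim\psi(v)$ implies $u\sim v$.
Then $\psi$ is a simplicial retraction $\Ind(G)\to\Ind(G')$.
For an independent set $\sigma$, let $G_\sigma$ be the graph obtained by deleting $\sigma$ and all of its neighbors.
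Thus $\Ind(G_\sigma)$ is the link of $\sigma$.
The next lemma is a version of the usual construction of cross-polytopal cycles~\cite{Jonsson,Adamaszek}.

\begin{lemma}
\label{lem:matching}
Suppose that the subgraph induced on $\sigma\sqcup\sigma'$ is a perfect matching between $\sigma$ and $\sigma'$, and that no vertex of $\sigma'$ has a neighbor in $G_\sigma$.
Then $G$ retracts onto the disjoint union of this matching and $G_\sigma$, and each vertex of $\sigma$ is its own only preimage.
\end{lemma}

\begin{proof}
Every other vertex has a neighbor in $\sigma$.
Send it to the partner in $\sigma'$ of one such neighbor.
\end{proof}

To \emph{split} a vertex $v$ is to replace it by a path $v_1,a,b,v_2$, and to attach each edge at $v$ to one of $v_1$ and $v_2$.
Lengthening an edge by three, and attaching a pendant path with three vertices, are both splittings.
The following lemma is known~\cite{Csorba,Barmak}; we include a short proof.

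\begin{lemma}
\label{lem:split}
If $G'$ is obtained from $G$ by splitting a vertex, then $\Ind(G')\simeq\Sigma\,\Ind(G)$.
\end{lemma}

\begin{proof}
Let $X=\Ind(G-v)$, let $X_i\subseteq X$ consist of the faces with no neighbor of $v_i$, and let $X_{12}=X_1\cap X_2$.
Subdivide the edge $[v_1,v_2]$ of $\Ind(G')$ at a point $o$.
Then $\Ind(G')$ is the union of
\[
(b*X)\cup([b,v_1]*X_1)\cup([v_1,o]*X_{12})
\quad\text{and}\quad
(a*X)\cup([a,v_2]*X_2)\cup([v_2,o]*X_{12}).
\]
Each half deformation retracts onto a cone.
The halves intersect in $X\cup(o*X_{12})\cong\Ind(G)$.
\end{proof}

\subsection*{Flat tori}

The space of flat 2-tori is the open cone of inner products on $\R^2$, each regarded as a metric on $\R^2/\Z^2$.
In a flat torus, $\|x\|$ denotes the distance from $x$ to $0$, which is the length of a shortest lift of $x$.
We use the same symbol for a vector and for its image in the torus.
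Throughout, $S^1=\R/\ell\Z$ for a fixed $\ell>0$.

\section{A planar graph that encodes a given complex}
\label{sec:graph}

The graphs that we find in tori will be products of a planar graph with a cycle.
In this section we show that such products are rich enough.
Skwarski proved a related statement for planar graphs alone (see~\cite{Barmak}).
We do not use it, since the cycle factor gives a direct way to let edges cross.

\begin{definition}
A finite induced subgraph $H$ of the square grid $\Z^2$ is \emph{guarded} if there is a finite independent set $D_0\subseteq\Z^2$, no vertex of which lies in $H$ or is adjacent to $H$, such that every vertex outside $H$ with a neighbor in $H$ also has a neighbor in $D_0$.
\end{definition}

\begin{lemma}
\label{lem:drawing}
Let $H_0$ be a connected bipartite planar graph in which all degrees are $2$ or $3$, and some degree is $3$.
Then there is a guarded graph obtained from $H_0$ by replacing each edge with a path of length congruent to $1$ modulo $6$.
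\end{lemma}

\begin{figure}[h]
\centering
\begin{minipage}{0.72\textwidth}
\begin{verbatim}
. . . . o . #      . . . . . . .      . . . o . # #
. . . o . # #      . . . o . . .      . . o . # # .
. o . . # # .      . o . . . o .      . . . # # . o
o . # # # . o      o . # # # . o      . o . # . o .
. # # . . o .      . # # . # # .      o . # # # . o
# # . o . . .      # # . o . # #      . # # . # # .
# . o . . . .      # . o . o . #      # # . o . # #
\end{verbatim}
\end{minipage}
\caption{A jog, a corner, and a fork.
Vertices of $H$ are drawn as \texttt{\#} and vertices of $D_0$ as \texttt{o}.
Each arm continues as a zigzag between two diagonals of $D_0$.}
\label{fig:pieces}
\end{figure}

\begin{proof}
The \emph{zigzag} $\{x-y\in\{0,1\}\}$ is an induced path, and the diagonals $x-y=-2$ and $x-y=3$ guard it.
Figure~\ref{fig:pieces} shows three guarded ways to join zigzags.
A jog, or its mirror image, shifts a zigzag sideways by one diagonal.

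Suppress the vertices of degree two, and draw the resulting multigraph in the plane with polygonal edges whose segments have slopes $\pm1$.
Give each edge at least one bend, and enlarge the drawing by a large factor.
Place a rotated fork within bounded distance of each vertex, and a rotated corner within bounded distance of each bend.
Connect facing arms by zigzags with a bounded number of widely spaced jogs.
The result is guarded.

Choose the parities of the centers of the forks according to the bipartition of $H_0$.
Then each path between forks has the required length modulo $2$.
The connections between consecutive forks and corners are monotone lattice paths, so moving a corner outwards by one unit adds $2$ to the length of its path.
Hence we can obtain the required lengths modulo $6$.
\end{proof}

\begin{proposition}
\label{prop:graph}
For every nonempty finite complex $K$ there is a guarded graph $H$ with the following property.
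Let $\wH$ be a disjoint union of finitely many copies of $H$, at least one, and let $n$ be a positive multiple of $3$.
Then for some $a\ge0$ there are maps
\[
\Sigma^aK\xrightarrow{\ i\ }\Ind(\wH\times C_n)\xrightarrow{\ e\ }\Sigma^aK
\]
such that $e\circ i\simeq\id$, and $e\circ\gamma\circ i$ is nullhomotopic for every nontrivial rotation $\gamma$ of $C_n$.
\end{proposition}

\begin{proof}
After barycentric subdivision $K\sqcup S^0$ is a flag complex, so it is the independence complex of a graph.
This graph is connected and has minimum degree at least two.
By splitting vertices we obtain a graph $G$, with all degrees equal to $2$ or $3$, such that $\Ind(G)$ is homotopy equivalent to an iterated suspension of $K\sqcup S^0$.

\emph{The graph $H$.}
Draw $G$ in the plane with finitely many transverse double crossings.
At each crossing, call one strand positive and the other negative, and let the two strands share a path of length $2$.
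The two ends of this path are \emph{branch points} of degree three.
The rest of the drawing consists of arcs whose ends are branch points or vertices of $G$.

Put three \emph{marked} vertices on each arc.
Join each outer marked vertex to the nearer end of the arc by a path, of length $5$ if that end is a vertex of $G$ and of length $1$ if it is a branch point.
Join the outer marked vertices to the middle one by paths of length $1$ or $3$.
The sum of these last two lengths can be $2$, $4$, or $6$, so we may arrange that each edge of $G$ has total length congruent to $1$ modulo $3$.
Give each middle marked vertex the label $0$.
Give an outer marked vertex the label $-1$ if it is next to a branch point on the negative strand, and the label $1$ otherwise.
Finally, join each marked vertex by an edge to a new hexagon.

The resulting planar graph $H_0$ is bipartite.
The vertices of $G$, the branch points, and the middle marked vertices are even, and the outer marked vertices are odd.
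Let $H$ be the guarded graph given by Lemma~\ref{lem:drawing}.
The \emph{color} of a vertex $(x,u)$ of $\wH\times C_n$ is $u$ modulo $3$.
Passing to colors is a covering $\wH\times C_n\to\wH\times C_3$.

\emph{The first retraction.}
The subdivided edge and hexagon at a marked vertex $x$ form a path $z_1,\ldots,z_{6t}$ together with edges $xz_1$ and $z_{6t}z_{6s+1}$, for some $0\le s<t$.
Let $\kappa_j$ be the label of $x$ if $j$ is even, and that label plus one if $j$ is odd.
In $\wH\times C_3$ consider the edges
\[
(z_{3j+1},\kappa_j)\sim(z_{3j+2},\kappa_{j+1}),\qquad
(z_{3j+2},\kappa_j)\sim(z_{3j+3},\kappa_{j+1})\qquad(0\le j<2t).
\]
They form an induced matching.
Deleting their left ends and all neighbors of these ends removes every vertex over $z_1,\ldots,z_{6t}$, and leaves only $(x,\kappa_0)$ over $x$.
No right end lies over $z_1$.
Lift these matchings to $\wH\times C_n$, for all marked vertices, and apply Lemma~\ref{lem:matching}.
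Over the vertices $z_j$ only isolated edges remain, and over each marked vertex only the color of its label remains.

\emph{The second retraction.}
Removing the marked vertices and the vertices $z_j$ from $\wH$ leaves a forest.
To each tree $P$ of this forest assign two colors that include the labels of the adjacent marked vertices.
Use $\{1,-1\}$ if $P$ contains a vertex of $G$ or a crossing, and use $\{0,1\}$ or $\{0,-1\}$ otherwise.
The vertices of $C_n$ with these two colors induce a matching, and $C_n$ retracts onto this matching by Lemma~\ref{lem:matching}.
Apply that retraction over every vertex of $P$.
It fixes the colors of the adjacent marked vertices, so these maps together form a retraction of the whole graph.
Let $\psi\colon\wH\times C_n\to G'$ be the composition of the two retractions.

\emph{The components of $G'$.}
Over a tree $P$, each edge $\{u,u+1\}$ of the matching gives two copies of $P$.
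In one the even vertices have second coordinate $u$, and in the other they have second coordinate $u+1$.

If $P$ contains a crossing, then one copy joins the two marked vertices of the positive strand, and the other joins the two marked vertices of the negative strand.
In each copy, the two unused arms are pendant paths whose numbers of vertices are multiples of $6$.
If $P$ contains no crossing, then one copy is attached over all adjacent marked vertices, and the other is a component of $G'$.
This component is a path with $0$ or $2$ vertices modulo $6$, or a subdivided star whose legs have $4$ vertices modulo $6$.
It arises from a star by splittings, so its independence complex is homotopy equivalent to a sphere.

In every case, the vertices $(x,\mathrm{label}(x)+3k)$ that are joined by one copy of $P$ have the same value of $k\in\Z/(n/3)$.
So for each $k$ and each copy of $H$, these vertices lie in a single component $G_k$ of $G'$.
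It is obtained from $G$ by lengthening edges by multiples of three and attaching the pendant paths above.
By Lemma~\ref{lem:split} we have $\Ind(G_k)\simeq\Sigma^b(K\sqcup S^0)$ for some $b$.
We use the same equivalence for all of these components.
All other components of $G'$ have independence complexes that are homotopy equivalent to spheres.

\emph{The maps.}
Both $K$ and $S^0$ are retracts of $K\sqcup S^0$, and we choose the retraction onto $S^0$ to be constant on $K$.
Use the retract $\Sigma^bK$ in one component $G_k$, and the retract $\Sigma^bS^0$ in all the others.
Taking the join over all components of $G'$, and composing with $\psi$, gives maps $i$ and $e$ with $e\circ i\simeq\id$.

If $\gamma\neq0$ is a multiple of $3$, then it permutes the components of $G'$ and moves the distinguished one.
So $e\circ\gamma\circ i$ is a join of maps, one of which is homotopic to a suspension of the constant map $K\to S^0$.
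If $\gamma$ is not a multiple of $3$, then $\gamma(G')$ contains no vertex of color $\kappa_0$ over $z_1$.
Such a vertex is its own only preimage under $\psi$, and it lies on an isolated edge of $G'$.
So $\psi\circ\gamma$ maps $\Ind(G')$ into a cone, whose apex is the other end of that edge.
In both cases $e\circ\gamma\circ i$ is nullhomotopic.
\end{proof}

\section{A frame that is rigid until a point is removed}
\label{sec:frame}

Let $m$ be odd.
For odd $z$ with $|z|\le m$, put $w_z=\ell(m-|z|)/(2m)$, and write $w=w_1$.
We identify $\Z/m$ with a regular polygon in $S^1$ by $u\mapsto uw$, and we call $u$ the \emph{height}.
Every difference of heights has an odd representative $z$ with $|z|\le m$, and the corresponding distance in $S^1$ is $w_z$.

\begin{definition}
\label{def:tuned}
Let $k\ge3$, and let $p>4k^2$ be prime.
A flat 2-torus $T$ is \emph{$(p,k)$-tuned} if there are pairwise nonparallel vectors $V_1,V_2,V_3$ of a common length $\rho$, and an odd multiple $m\ge81$ of $27$, with the following properties.
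Write
\[
c_1=V_2+V_3-V_1,\qquad c_2=V_3+V_1-V_2,\qquad c_3=V_1+V_2-V_3,\qquad r_0^2=\rho^2+w^2.
\]
\begin{enumerate}
\item[(T1)] The subgroup $A\subseteq T$ generated by $V_1,V_2,V_3$ is finite.
The subgroup $E=2A$ has index $4$, is generated by $V_1$, and has order coprime to $m$.
We put $L=(V_2+E)\cup(V_3+E)$.
\item[(T2)] Each $V_i$ is the unique shortest lift of its class.
The only elements $x\in A$ with $\|x\|\ge\rho$ are the $\pm V_i$ and the $\pm c_i$.
\item[(T3)] Every point of $T\setminus(E\cup L)$ is at distance more than $\rho$ from some point of $E$.
\item[(T4)] We have $\|c_1\|^2+w_7^2=r_0^2$, and $\|c_i\|^2+w_{25}^2>r_0^2>\|c_i\|^2+w_{27}^2$ for $i=2,3$.
\item[(T5)] There is a function $\zeta\colon L\to\{0,1\}$ whose value changes when $c_1$ is added, and does not change when $c_2$ or $c_3$ is added.
There is a homomorphism $\lambda\colon A\to\Z/p$ with $\lambda(2c_1)=\lambda(c_2)=1$ and $\lambda(c_3)=k$.
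\end{enumerate}
\end{definition}

The values of $2\lambda$ on $c_1,c_2,c_3,V_2+V_3,V_2-V_3$ are $1,2,2k,k+2,k-1$.
So the six elements $\pm c_i$ are distinct, and
\begin{equation}
\label{eq:distinct}
c_1\neq\pm V_2\pm V_3\quad\text{in }A.
\end{equation}

For the rest of this section fix a tuned torus $T$, and let $M_0=T\times S^1$.
The \emph{frame} is the subgroup $F=E\times\Z/m$, and the set of \emph{sites} is $S=(E\cup L)\times\Z/m$.
Thus $S$ consists of three cosets of $F$.
By (T1), each of the two vectors $W_\pm=(V_1,\pm w)$ generates $F$.

Every point of $S^1$ is at distance at least $w$ from some vertex of the polygon, and at distance more than $w$ from some vertex unless it is a vertex itself.
Together with (T2) and (T3), this gives
\begin{equation}
\label{eq:sites}
S=\{x\in M_0\mid d(x,f)\le r_0\text{ for all }f\in F\}.
\end{equation}

By (T2) and (T4), there are two kinds of pairs of sites at distance at least $r_0$.
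The \emph{contacts} are the pairs that differ by some $(\pm V_i,\pm w)$.
They are at distance exactly $r_0$.
The other pairs are the edges of a graph $\Gamma$ with vertex set $L\times\Z/m$, namely
\[
(g,u)\sim(g\pm c_1,u+z)\ \text{ for odd }|z|\le7,\qquad
(g,u)\sim(g\pm c_i,u+z)\ \text{ for odd }|z|\le25,\ i=2,3.
\]
Every edge joins the two cosets of $F$ that make up $L\times\Z/m$.
The $c_1$-edges with $|z|=7$ are at distance exactly $r_0$, and we call them \emph{weak}.
All other edges are longer.

We now perturb the metric.
An inner product on $\R^2$ is determined by the lengths of the $V_i$.
For small $\theta>0$, define $M_\theta=T_\theta\times S^1$ by
\[
|V_1|^2=(1+\theta)\rho^2,\qquad |V_2|^2=|V_3|^2=(1+\theta)\rho^2-\theta^3,
\]
and put
\[
r_\theta^2=(1+\theta)\rho^2+w^2,\qquad R_\theta^2=r_\theta^2+\theta^6.
\]
In $M_\theta$, the contacts along $V_1$ have squared length $r_\theta^2$, and the other contacts have squared length $r_\theta^2-\theta^3$.
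The weak edges have squared length $r_\theta^2+(w^2-w_7^2)\theta+O(\theta^3)$.
All other distances between sites stay bounded away from $r_\theta$.
In this section $\theta$ is sufficiently small, and constants may depend on $T$ and $m$.

Fix $\alpha>0$ such that, for all small $\theta$, distinct points of $A\times\Z/m$ are more than $10\alpha$ apart, and each contact vector remains a shortest lift after it is changed by a vector of length at most $2\alpha$.

\begin{lemma}[Rigidity lemma]
\label{lem:rigid}
Suppose that $\mu\in\vrm{M_\theta}{R_\theta}$ has an atom within $\alpha$ of $\tau_0+f$ for every $f\in F$.
Then there is a point $\tau$ within $\alpha$ of $\tau_0$ such that each atom of $\mu$ lies within $O(\theta^{3/2})$ of $\tau+v$ for some site $v$.
The sites that occur are those of $F$ together with an independent set of $\Gamma$.
\end{lemma}

\begin{proof}
Write the given atoms as $\tau_0+f+a_f$ with $|a_f|\le\alpha$.
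Then $|W_++a_{f+W_+}-a_f|^2<r_\theta^2+\theta^6$.
When we sum over $f\in F$ the linear terms cancel, and we get
\[
\sum_{f\in F}|a_{f+W_+}-a_f|^2<|F|\,\theta^6.
\]
Since $W_+$ generates $F$, we have $a_f-a_0=O(\theta^3)$ for all $f$.
Put $\tau=\tau_0+a_0$.

Any atom $x$ now satisfies $d(x,\tau+f)^2\le r_\theta^2+O(\theta^3)$ for all $f\in F$.
By~\eqref{eq:sites} and compactness, $x=\tau+v+a$ for a site $v$ and a vector $a$ that tends to zero uniformly with $\theta$.
For some $i$, the vector $W=(V_i,w)$ satisfies $v\pm W\in F$.
Then
\[
|W|^2+|a|^2=\tfrac12\bigl(|W+a|^2+|W-a|^2\bigr)\le r_\theta^2+O(\theta^3),
\]
and so $|a|^2=O(\theta^3)$.
The squared length of an edge of $\Gamma$ exceeds $R_\theta^2$ by at least a positive constant times $\theta$.
Hence the two ends of an edge cannot both occur.
\end{proof}

Let $B=\Delta^F*\Ind(\Gamma)$, regarded as a space of probability measures on $S$.
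Let $B_0\subseteq B$ be the subcomplex of those faces that either omit a vertex of $F$, or are disjoint from one of the other two cosets in $S$.
The group $F$ acts freely on $M_\theta\times B$ by $\gamma\cdot(\tau,b)=(\tau-\gamma,b+\gamma)$.
Define the pointed finite complex
\[
Q=(M_\theta\times_FB)/(M_\theta\times_FB_0).
\]
The graph $\Gamma$ has $2|F|$ vertices and a perfect matching, so its independent sets have at most $|F|$ elements.
Therefore
\begin{equation}
\label{eq:dim}
\dim Q\le2|F|+2.
\end{equation}

Say that $(\tau,b)\in M_\theta\times(B\setminus B_0)$ \emph{frames} a measure $\mu$ if, for every site $v$, the closed $\alpha/2$-ball about $\tau+v$ has mass $b_v$, and the $\mu$-average of the displacements of the atoms from the centers of these balls is zero.

\begin{lemma}
\label{lem:collapse}
There is a continuous map $c\colon\vrm{M_\theta}{R_\theta}\to Q$ that sends a measure framed by $(\tau,b)$ to $[\tau,b]$, and sends every other measure to the basepoint.
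\end{lemma}

\begin{proof}
Suppose that $(\tau,b)$ and $(\tau',b')$ both frame $\mu$.
Each point $\tau'+f$ is within $\alpha$ of $\tau+v(f)$ for some $v(f)\in\supp(b)$, and the choice of $\alpha$ forces $v(f)=v(0)+f$.
So $\supp(b)$ contains the whole coset $v(0)+F$.
It cannot contain a whole coset of vertices of $\Gamma$, since it also meets the other such coset and contains no edge.
Hence $v(0)\in F$, and the condition on averages gives $\tau'=\tau+v(0)$.
Thus $c$ is well defined.

Let $\mu_n\to\mu$, and suppose that $(\tau,b)$ frames $\mu$.
For large $n$, Lemma~\ref{lem:rigid} applies to $\mu_n$ with $\tau_0=\tau$.
So $\mu_n$ is supported in the disjoint $2\alpha$-balls about $\tau+S$, and its masses there define a point $b_n\in B$.
Let $\tau_n$ be $\tau$ plus the average displacement of the atoms of $\mu_n$.
Both $b_n$ and $\tau_n-\tau$ are integrals of fixed continuous functions, so $(\tau_n,b_n)\to(\tau,b)$.
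By Lemma~\ref{lem:rigid} again, $(\tau_n,b_n)$ frames $\mu_n$ for large $n$.
Hence $c(\mu_n)\to c(\mu)$.

Finally, suppose that $\mu_n\to\mu$ and that $c(\mu_n)$ does not tend to the basepoint.
Then a subsequence has framings that converge in $M_\theta\times(B\setminus B_0)$, and their limit frames $\mu$.
So $c$ is also continuous at the measures that are not framed.
\end{proof}

We next show that a weak edge can be shortened as soon as one point of the frame is missing.
Fix a shortest lift of $c_1$, and choose $V\in\{V_2,V_3\}$ not parallel to it.

\begin{lemma}[Flexibility lemma]
\label{lem:flex}
Let $x=(g,u)$ and $y=(g',u')$ form a weak edge, with $g\in V+E$.
Let $U$ be a set of vertices of $\Gamma$ that contains $x$ and $y$.
Suppose that no element of $U$ outside $\{g,g'\}\times\Z/m$ has height in $\{u-2,\ldots,u+2\}$.
Let $\cK$ be the complex whose faces are the subsets of $F\cup U$ that do not contain $F\cup\{x,y\}$, and that contain no edge of $\Gamma$ other than $\{x,y\}$.

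Then there is a map $\iota\colon\cK\to\vrm{M_\theta}{R_\theta}$ whose values have supports of diameter at most $r_\theta$, such that $c\circ\iota$ is homotopic to the map that sends $t\in B\setminus B_0$ to $[0,t]$ and all other points of $\cK$ to the basepoint.
\end{lemma}

\begin{proof}
For each edge of $\cK$, fix a lift of its difference vector that is shortest in $M_0$, using the chosen lift of $c_1$ for $\{x,y\}$.
We measure lengths along these lifts.
In $M_\theta$, every edge of $\cK$ except $\{x,y\}$ has length at most $r_\theta$.

Let $f\in F$.
We construct displacements $\delta^f(v)=O(\theta)$ of the vertices $v$ of $\cK$, after which every edge of $\cK$ not containing $f$ has length at most $r_\theta$.
Only the contacts and the edge $\{x,y\}$ need to be checked.
There are three steps.

First, move $x$ by $C_1\theta$ in a direction of $T_\theta$ orthogonal to $V$.
By the choice of $V$, for a suitable sign and a large constant $C_1$ this makes $\{x,y\}$ shorter than $r_\theta$.
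The sites $(g\pm V_1,u\pm1)$ are not in $U$.
So the only contacts of $x$ in $\cK$ are with the four frame points $(g+\varepsilon V,u\pm1)$, where $\varepsilon=\pm1$.
Their squared lengths have grown by $C_1^2\theta^2$.

Second, let $\nu\in\R^2$ satisfy $\langle\nu,V_1\rangle=0$ and $\langle\nu,V\rangle=1$, and move these four frame points by $-\varepsilon C_1^2\theta^2\nu$.
Their contacts with $x$, and with the other sites over $g$, now have squared length at most $r_\theta^2-C_1^2\theta^2+O(\theta^3)$.
Their remaining contacts outside $F$ are with sites of height $u$ or $u\pm2$, which by~\eqref{eq:distinct} do not lie over $g'$.
These sites are not in $U$.
Since $\nu$ is orthogonal to $W_\pm$, the squared lengths of the contacts inside $F$ have grown by at most $C_2\theta^4$, for a constant $C_2>0$.

Third, let $W_\pm^*$ be the basis of the plane spanned by $W_\pm$ that is dual to $W_\pm$.
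Each point of $F\setminus\{f\}$ can be written uniquely as $f+n_+W_+$ and as $f+n_-W_-$, with $0<n_\pm<|F|$.
Move it by
\[
-C_2\theta^4\,(n_+W_+^*+n_-W_-^*).
\]
Along a contact with difference $W_\pm$ that avoids $f$, the index $n_\pm$ increases by one.
So the squared length of this contact drops by $2C_2\theta^4+O(\theta^6)$, and ends up below $r_\theta^2$.
The squared lengths of the contacts between $F$ and $U$ change by $O(\theta^4)$, and they were at most $r_\theta^2-\theta^3$.
The contacts inside $U$ have not moved.
This completes the construction of $\delta^f$.

We now interpolate.
Fix $0<\eta<1/|F\cup U|$.
For $t\in\cK$, let $t'\in\cK$ be the point with coordinates proportional to $(t_v-\eta)_+$, where $s_+=\max(s,0)$.
Put
\[
\phi_f=(\eta-t_f)_+\ \text{ for }f\in F,\qquad
\phi=(\eta-t_x)_++(\eta-t_y)_++\sum_{f\in F}\phi_f.
\]
We have $\phi>0$, because no face of $\cK$ contains $F\cup\{x,y\}$.
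Let $\iota(t)$ be the measure with mass $t'_v$ at the point $v+\sum_f(\phi_f/\phi)\,\delta^f(v)$, for each $v$.
This depends continuously on $t$.

The positions in $\iota(t)$ are a convex combination of the displaced configurations and the original one.
If $\delta^f$ has positive weight, then $t'_f=0$.
If the original configuration has positive weight, then $t'_x=0$ or $t'_y=0$.
By convexity of the norm, the support of $\iota(t)$ has diameter at most $r_\theta$.

The set $U$ contains no whole coset of $F$.
So $\iota(t)$ can be framed only if $t'_f>0$ for all $f\in F$, and in that case no point has moved.
Hence $c(\iota(t))$ is $[0,t']$ if $t'\in B\setminus B_0$, and is the basepoint otherwise.
The linear homotopy from $t'$ to $t$ finishes the proof.
\end{proof}

\section{Vietoris--Rips complexes of a flat 3-torus are universal}
\label{sec:main}

We can now place the graph from Section~\ref{sec:graph} among the sites from Section~\ref{sec:frame}.

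\begin{theorem}
\label{thm:main}
Fix a circle $S^1$ of any length.
For every flat 2-torus $T$ in a dense $G_\delta$ set, the Riemannian product $M=T\times S^1$ is universal.
The intervals of scales can be chosen arbitrarily close to $\diam(M)$.
\end{theorem}

\begin{proof}
Fix a nonempty finite complex $K$ and $\varepsilon>0$.
There are countably many finite complexes.
So by the Baire category theorem, it suffices to find a dense open set of tori $T$ for which a suspension of $K$ is a homotopy retract of $\vr{T\times S^1}{r}$, for an interval of scales $r$ within $\varepsilon$ of the diameter.

Let $p$ and $k$ be given by Proposition~\ref{prop:retract} below.
By Theorem~\ref{thm:dense}, any flat 2-torus can be approximated by $(p,k)$-tuned tori for which $r_0$ is as close as we like to the diameter of $M_0$.
For such a torus and small $\theta$, Proposition~\ref{prop:retract} gives maps
\[
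\Sigma^jK\to\vrm{M_\theta}{R_\theta}\to\Sigma^jK
\]
whose composition is homotopic to the identity, where the first map produces supports of diameter at most $r_\theta$.

Choose $\beta>1$ with $\beta r_\theta<R_\theta/\beta$.
For all $T'$ in a neighborhood of $T_\theta$, the identity map between $M'=T'\times S^1$ and $M_\theta$ changes distances by a factor of at most $\beta$.
For $\beta r_\theta<r<R_\theta/\beta$, the first map therefore factors through the subspace $\vrm{M'}{r}\subseteq\vrm{M_\theta}{R_\theta}$.
So $\Sigma^jK$ is a homotopy retract of $\vrm{M'}{r}$, and hence of $\vr{M'}{r}$.
\end{proof}

\begin{proposition}
\label{prop:retract}
For every nonempty finite complex $K$ there are $p$ and $k$ such that the following holds.
For every $(p,k)$-tuned torus and all small $\theta$, there are $j\ge0$ and maps $\Sigma^jK\to\vrm{M_\theta}{R_\theta}\to\Sigma^jK$ whose composition is homotopic to the identity.
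The values of the first map have supports of diameter at most $r_\theta$, and the second map factors through $c$.
\end{proposition}

\begin{proof}
Let $H$ be given by Proposition~\ref{prop:graph}, with guarding set $D_0$.
Choose $k\ge3$ such that a translate of $H\cup D_0$, together with all of its neighbors, lies in $[0,k/2)^2$.
Choose a prime $p>4k^2$.
The map $(x,y)\mapsto x+ky$ embeds this square as an induced subgraph of the circulant graph on $\Z/p$ with steps $\pm1$ and $\pm k$.
Extend $D_0$ to a set $D\subseteq\Z/p$ that is maximal among the independent sets avoiding $H$ and its neighbors.
Then $H$ consists exactly of the vertices that are neither in $D$ nor adjacent to $D$.

\emph{The pattern in $L$.}
Fix a $(p,k)$-tuned torus.
Using (T5), define $\pi\colon L\to\Z/p$ by $\pi(g)=\lambda(g-\zeta(g)c_1)$.
Call $\{g,g+c_1\}$ a \emph{block} if $\zeta(g)=0$.
The blocks partition $L$, and $\pi$ is constant on each block.
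We also have
\[
\pi(g+c_2)=\pi(g)+1,\qquad\pi(g+c_3)=\pi(g)+k,\qquad\pi(g+c_1)=\pi(g)+1\ \text{ if }\zeta(g)=1.
\]
These formulas have three consequences.
\begin{enumerate}
\item[(a)] A step $\pm c_i$ from $\pi^{-1}(D)$ either stays in its block or leaves $\pi^{-1}(D\cup H)$.
\item[(b)] Every point outside $\pi^{-1}(D\cup H)$ is one step $\pm c_2$ or $\pm c_3$ away from $\pi^{-1}(D)$.
\item[(c)] The steps $\pm c_2$ and $\pm c_3$ make $\pi^{-1}(H)$ into a disjoint union $\wH$ of copies of $H$.
\end{enumerate}

\emph{The pattern in $\Gamma$.}
There are at least three blocks in $\pi^{-1}(D)$.
Choose one of them, $\{g,g'\}$ with $g\in V+E$, and call it special.
Define sets $\sigma$ and $\sigma'$ of vertices of $\Gamma$ over $\pi^{-1}(D)$ by prescribing their heights modulo $9$:
\[
\begin{array}{c|cc}
&\sigma&\sigma'\\ \hline
\text{over the special block}&3&1\\
\text{over the other blocks}&0&8
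\end{array}
\]
The odd integers $z$ with $|z|\le7$ represent each nonzero residue modulo $9$ exactly once.
So by (a), the set $\sigma\cup\sigma'$ induces a perfect matching between $\sigma$ and $\sigma'$, it has no neighbors over $\wH$, and every vertex over $\pi^{-1}(D)$ outside $\sigma$ has a neighbor in $\sigma$.
The odd integers with $|z|\le25$ represent all residues modulo $9$.
So by (b), the graph $\Gamma_\sigma$ is the part of $\Gamma$ over $\wH$.

The vertices of $\Gamma_\sigma$ whose heights are multiples of $9$ induce the graph $\wH\times C_n$, where $n=m/9$ is a multiple of $3$.
The graph $\Gamma_\sigma$ retracts onto $\wH\times C_n$, by rounding each height $u$ to the multiple of $9$ among $u,u\pm2,\ldots,u\pm8$.
Indeed, if two rounded heights differ by $9$, then the original heights differ by an odd number of absolute value at most $25$.
Proposition~\ref{prop:graph} now gives maps
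\[
i\colon\Sigma^aK\to\Ind(\wH\times C_n)\qquad\text{and}\qquad e\colon\Ind(\Gamma_\sigma)\to\Sigma^aK.
\]

Let $U$ consist of $\sigma$, $\sigma'$, and the vertices of $\wH\times C_n$.
We claim that
\begin{equation}
\label{eq:asymmetric}
\gamma\in F\ \text{ and }\ \sigma+\gamma\subseteq U\qquad\text{imply}\qquad\gamma\in\{0\}\times9\Z/m.
\end{equation}
Write $\gamma=(\gamma_0,s)$.
Some vertex of $\sigma$ away from the special block is sent to a vertex away from the special block, so $s\equiv0$ or $8$ modulo $9$.
No height in $U$ is congruent to $3+8$, so $s\equiv0$.
Heights congruent to $3$ occur only over $g$ and $g'$, which lie in different cosets of $E$.
So $\gamma_0=0$, as claimed.

\emph{The first map.}
The vertices $x=(g,3)\in\sigma$ and $y=(g',10)\in\sigma'$ form a weak edge, and $U$ satisfies the hypothesis of Lemma~\ref{lem:flex}.
The complex in that lemma is
\[
\cK=\Omega*\Ind(\wH\times C_n),
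\]
where $\Omega$ is the join of $\partial\Delta^{F\cup\{x,y\}}$ with one copy of $S^0$ for each other edge of the matching.
Thus $\Omega$ is a sphere of dimension $|F|+|\sigma|-1$, and $F\cup\sigma$ is one of its facets.
Put $Y=\Omega*\Sigma^aK$.
This is $\Sigma^jK$ with $j=|F|+|\sigma|+a$.
The first map is $\iota\circ(\id*i)$.
By Lemma~\ref{lem:flex}, its composition with $c$ is homotopic to
\[
Y\xrightarrow{\ \chi\ }B/B_0\longrightarrow Q,
\]
where $\chi$ is $\id*i$ followed by collapsing the complement of $B\setminus B_0$ in $\cK$, and the second arrow is $b\mapsto[0,b]$.

\emph{The second map.}
Collapse all faces of $B$ that do not contain $F\cup\sigma$.
These include the faces of $B_0$, since $\sigma$ meets both cosets.
The link of $F\cup\sigma$ is $\Ind(\Gamma_\sigma)$, and applying $e$ to it gives a map
\[
\bar e\colon B/B_0\to(\Delta^{F\cup\sigma}*\Sigma^aK)/(\partial\Delta^{F\cup\sigma}*\Sigma^aK)\simeq Y.
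\]
Collapsing the complement of an open facet of $\Omega$ is a homotopy equivalence, and $e\circ i\simeq\id$.
So $\bar e\circ\chi$ is a homotopy equivalence.

Let $0\neq\gamma\in F$.
If $\gamma\notin\{0\}\times9\Z/m$, then $\bar e\circ\gamma\circ\chi$ is constant, by~\eqref{eq:asymmetric} applied to $-\gamma$.
Otherwise $\gamma$ preserves $F\cup\sigma$ and rotates $C_n$ nontrivially, so $\bar e\circ\gamma\circ\chi$ is nullhomotopic by Proposition~\ref{prop:graph}.

Compose the transfer of the covering $M_\theta\times(B,B_0)\to M_\theta\times_F(B,B_0)$ with the projection to $B/B_0$, and then with $\bar e$.
This is a stable map $Q\to Y$.
Its composition with the map $Y\to Q$ above is
\[
\sum_{\gamma\in F}\bar e\circ\gamma\circ\chi=\bar e\circ\chi.
\]
Since $|\sigma|\ge2$, the bound~\eqref{eq:dim} gives $\dim Q\le2j-2$.
So the stable map is represented by a map $Q\to Y$.
The composition $Y\to\vrm{M_\theta}{R_\theta}\to Q\to Y$ is then a homology isomorphism of a simply connected complex, and hence a homotopy equivalence.
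Following it by a homotopy inverse completes the proof.
\end{proof}

\begin{corollary}
\label{cor:all}
There are universal flat tori in every dimension $n\ge3$.
Every closed connected smooth manifold of dimension $n\ge4$ has a universal smooth Riemannian metric.
\end{corollary}

\begin{proof}
Let $(M,g)$ be a torus produced by the proof of Theorem~\ref{thm:main}, and let $d=\diam(M)$.
For any closed Riemannian manifold $N$, the projection $M\times N\to M$ makes $\vr{M}{r}$ a retract of $\vr{M\times N}{r}$.
This proves the first statement.

Now let $P$ have dimension $n\ge4$.
The 3-torus embeds in $\R^4$ with trivial normal bundle, so $P$ contains a tube $M\times\{y\in\R^{n-3}\mid|y|\le6d+2\}$.
Give the tube the metric $(1+|y|^2)g+|dy|^2$, and extend it to $P$.
Let $P_1$ be the part of the tube where $|y|\le4d+2$.

Let $r\le d$, and let $h\colon\vr{M}{r}\to\Sigma^jK$ be one of the retractions constructed above.
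The support of a framed measure has diameter at least $r_\theta-\alpha$, and we may take $r_\theta$ close to $d$.
So $h$ is constant on $\vr{M}{d/2}$.
On simplices of $\vr{P}{r}$ contained in $P_1$, project to $M$ and apply $h$.
Send all other simplices to the constant value.
These definitions agree.
Indeed, if a simplex has a vertex outside $P_1$, then its vertices in $P_1$ are joined by paths of length less than $r$ on which $|y|>2$, and so their projections have diameter less than $d/2$.
We have extended $h$ over $\vr{P}{r}\supseteq\vr{M}{r}$, and therefore $\Sigma^jK$ is a homotopy retract of $\vr{P}{r}$.
\end{proof}

\section{Tuned tori are dense}
\label{sec:dense}

It remains to construct tuned tori.

\begin{theorem}
\label{thm:dense}
Let $k\ge3$, and let $p>4k^2$ be prime.
Every flat 2-torus $T^*$ is the limit of a sequence of $(p,k)$-tuned tori for which $\rho\to\diam(T^*)$ and $m\to\infty$.
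\end{theorem}

The metric conditions in Definition~\ref{def:tuned} will come from approximating a line in $\R^6$ by integer points.
To make $E$ cyclic we need a coprimality condition as well, and the next lemma provides both.
We identify $\R^6$ with the space of $2\times3$ matrices.
Call $\xi\in\R^6$ \emph{Diophantine} if there are $c,C>0$ with $|\langle a,\xi\rangle|\ge c|a|^{-C}$ for all nonzero $a\in\Z^6$.

\begin{lemma}
\label{lem:primitive}
Let $\xi\in\R^6$ be Diophantine, let $b\in\R^6$, and let $q$ be a positive multiple of $6$.
Let $X^*$ be an integer matrix that has rank two modulo every prime dividing $q$.
Then there are integer matrices $X\equiv X^*\pmod q$ whose columns generate $\Z^2$, and numbers $R\to\infty$, such that $X-R\xi\to b$.
\end{lemma}

\begin{proof}
We may assume $|\xi|=1$.
Let $N$ be large, and fix $C'>2C$.
Consider the convex body of points within $N^{-2}$ of the line $\R\xi$ that satisfy $|\langle x,\xi\rangle|\le N^{C'}$.
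Since $\xi$ is Diophantine, the polar body contains no nonzero integer point.
By Mahler's transference theorem and basis lemma~\cite[Chapters~V and~VIII]{Cassels}, whenever this holds for a symmetric convex body in $\R^6$, its dilate by an absolute constant contains a basis of $\Z^6$.
So there is a basis $e_1,\ldots,e_6$ of $\Z^6$ whose vectors have length $O(N^{C'})$ and lie within $O(N^{-2})$ of $\R\xi$.

Expand $b+N^{C'+2}\xi-X^*$ in this basis, round the coefficients to multiples of $q$, and add $X^*$.
Call the result $X'$.
Every matrix $X'+q\sum n_ie_i$ with integers $n_i=O(N)$ is congruent to $X^*$, and equals $b+R\xi+O(1/N)$ for some $R\sim N^{C'+2}$.
We must find one such matrix that has rank two modulo every prime not dividing $q$.

We use the following sieve.
\emph{Let $h$ and $h'$ be nonzero integer polynomials in at most six variables, with $\deg h\le2$ and $\deg h'$ bounded.
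Let $J$ be a set of $o(\log N)$ odd primes, modulo each of which $h$ is nonzero.
Then there is an integer point with coordinates in $[0,N]$ at which $h'\neq0$, and at which $h$ is not divisible by any prime in $J$.}
To see this, fix for each prime in $J$ up to $8|J|$ a residue class on which $h$ does not vanish.
The product of these primes is at most $4^{8|J|}=N^{o(1)}$, so the chosen classes contain a grid with at least $\sqrt N$ points on each side.
For a larger prime $l\in J$, the Schwartz--Zippel lemma shows that $l$ divides $h$ on a proportion at most $2/l+2/\sqrt N$ of this grid.
These proportions sum to at most $1/4+o(1)$, and $h'$ vanishes on a proportion $o(1)$.
This proves the claim.
Note that a nonzero integer of size $N^{O(1)}$ has $o(\log N)$ prime factors.

Let $f_1$ and $f_2$ be two of the $2\times2$ minors.
They are coprime quadratic polynomials.
Choose $e=\sum n_ie_i$ with $n_i\in\{0,1,2\}$ and $f_1(e)\neq0$.
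Let $\mathrm{Res}(X)$ be the resultant of $f_1(X+tqe)$ and $f_2(X+tqe)$ with respect to $t$, which is a nonzero polynomial in $X$.
By the sieve, there is $X''=X'+q\sum n'_ie_i$ with $0\le n'_i\le N$ such that $\mathrm{Res}(X'')\neq0$, and such that every common prime factor of $f_1(X'')$ and $f_1(e)$ divides $q$.
Then $f_1(X''+tqe)$ is a nonzero polynomial in $t$ modulo every prime not dividing $q$.
By the sieve again, there is an integer $t\in[0,N]$ such that every common prime factor of $f_1(X''+tqe)$ and $\mathrm{Res}(X'')$ divides $q$.
Put $X=X''+tqe$.
A prime that divides both $f_1(X)$ and $f_2(X)$ divides $\mathrm{Res}(X'')$, and hence divides $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
It suffices to treat a dense set of tori $T^*$, so assume that the Delaunay triangles of $T^*$ are acute.
After scaling, the lattice of $T^*$ is then generated by $n_1-n_2$ and $n_1-n_3$, where $n_1,n_2,n_3$ are unit vectors that positively span the plane.
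The points of $T^*$ farthest from $0$ are $\pm n_1$, and the shortest lifts of $n_1$ are exactly $n_1,n_2,n_3$.

Choose nonzero vectors $d_i\perp n_i$ with $d_1+d_2+d_3=0$, and put $y_1=0$, $y_2=-d_3$, and $y_3=d_2$.
The three segments from $y_i-d_i$ to $y_i+d_i$ bound a triangle $\Theta$.
After changing the signs of all $d_i$ if necessary, $n_i$ is the inward normal of the $i$-th side.
We use $d_2,d_3$ as a basis, so that $\Z^2$ is the lattice generated by the $d_i$.
The triangles $\pm\Theta+2\Z^2$ tile the plane, and the only lattice points in $\Theta$ are its vertices and the $y_i$.

\emph{A Diophantine direction.}
Put $s_1=-\langle d_2,d_3\rangle$, and define $s_2$ and $s_3$ cyclically.
Up to a common factor we have $n_1=(s_2d_2-s_3d_3)/\sqrt{s_2+s_3}$, and cyclically for $n_2$ and $n_3$.
So after an invertible rational change of coordinates, $(n_1,n_2,n_3)\in\R^6$ is proportional to the vector with entries $s_i/\sqrt{s_i+s_j}$ for $i\neq j$.
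These six functions are linearly independent over $\R$, because the three square roots are linearly independent over the field of rational functions.
By a theorem of Kleinbock and Margulis~\cite{KM}, linearly independent real-analytic functions on a connected open set give a Diophantine vector at almost every point.
So we may assume that $(n_1,n_2,n_3)$ is Diophantine.

\emph{The group.}
For an integer matrix $X$ with columns $X_1,X_2,X_3$, put
\[
V_1=2X_1,\qquad V_2=V_1+y_2-2X_2,\qquad V_3=V_1+y_3-2X_3,\qquad\Lambda=2X_2\Z+2X_3\Z,
\]
and let $T=\R^2/\Lambda$.
Then $A=\Z^2/\Lambda$ and $E=2\Z^2/\Lambda$, and $L$ consists of the points with odd coordinate sum.
The group $E$ has order $|\det(X_2,X_3)|$, and it is generated by $V_1$ if the columns of $X$ generate $\Z^2$.
Modulo $\Lambda$ we have
\[
c_1\equiv V_1+(1,-1),\qquad c_2\equiv V_1+(1,1),\qquad c_3\equiv V_1-(1,1).
\]

We prescribe $X$ modulo $q=6p$.
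Modulo $2$, take $X_1=(1,0)$, $X_2=(1,1)$, and $X_3=0$.
Then $\zeta(x,y)=(x+y-1)/2\bmod2$ is well defined on $L$ and is as in (T5).
Modulo $3$, take $X_2$ and $X_3$ to be independent, so that $3$ does not divide $|E|$.
Modulo $p$, define a nonzero linear form by $\lambda(1,1)=(1-k)/2$ and $\lambda(1,-1)=-k/2$.
Take $X_2$ to span its kernel, $X_3=0$, and $X_1$ with $\lambda(2X_1)=(1+k)/2$.
Then $\lambda$ is well defined on $A$ and is as in (T5).
In all three cases $X$ has rank two.

Fix $\eta>0$ with $25\eta<\min_i|d_i|^2$, and define $\beta_i\in(-\frac12,0)$ by
\[
(1+2\beta_2)|d_2|^2=6\eta,\qquad(1+2\beta_1)|d_1|^2=(1+2\beta_3)|d_3|^2=25\eta.
\]
The passage from $X$ to $(V_1,V_2,V_3)$ is an invertible rational affine map.
So Lemma~\ref{lem:primitive} gives a sequence of matrices $X$ in the prescribed class, with columns generating $\Z^2$, such that
\[
V_i=Rn_i+\beta_id_i+o(1)\qquad\text{as }R\to\infty.
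\]
Then $|V_i|^2=R^2+o(R)$.
Since the $n_i$ are pairwise nonparallel, a change of size $o(1/R)$ in the inner product makes $|V_i|=R$ for all $i$.
After this change we still have $\langle V_i,d_i\rangle\to\beta_i|d_i|^2$.
The tori $T$, scaled by $1/R$, converge to the rescaled $T^*$.
We check (T2) and (T3) for large $R$, with $\rho=R$.

\emph{Condition (T2).}
A point of $T$ at distance at least $R$ from $0$ has the form $\pm(V_1+y)$ with $|y|=o(R)$.
For such $y$,
\[
\|V_1+y\|^2-R^2=\min_ih_i(y),\qquad\text{where }h_i(y)=2\langle V_i,y-y_i\rangle+|y-y_i|^2.
\]
Since the $n_i$ positively span the plane, this minimum can be nonnegative only for $y$ in a bounded set.
On bounded sets $h_i/(2R)$ converges to $\langle n_i,y-y_i\rangle$.
So a lattice point $y$ with $\min_ih_i(y)\ge0$ lies in $\Theta$.
The midpoints $y_i$ give the elements $V_i$, and the vertices give the elements $c_i$.
At $y_i$ we have $h_i=0$, while the other two functions are large, so $V_i$ is the unique shortest lift.
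This proves (T2).

Moreover $h_i(y_i\pm d_i)\to(1\pm2\beta_i)|d_i|^2$.
The vertices that give $c_1,c_2,c_3$ are $y_2+d_2$, $y_3+d_3$, and $y_1+d_1$, and therefore
\begin{equation}
\label{eq:margins}
\|c_1\|^2-R^2\to6\eta,\qquad\|c_2\|^2-R^2\to25\eta,\qquad\|c_3\|^2-R^2\to25\eta.
\end{equation}

\emph{Condition (T3).}
Let $Z$ be the set of points within distance $R$ of every point of $E$.
It is invariant under $x\mapsto-x$ and under translation by $E$.
By the tiling, it suffices to show that if $y\in\Theta$ and $V_1+y\in Z$, then $y$ is one of the $y_i$.

We have $h_i(y)\le0$ for some $i$.
Write $y-y_i=ad_i+bv$, where $v$ is the vector from $y_i$ to the opposite vertex, $|a|\le1$, and $0\le b\le1$.
Since $\langle V_i,v\rangle\to\infty$, the inequality $h_i(y)\le0$ gives $b=o(1)$ and $a^2+2\beta_ia\le o(1)$.
So $|a|\le2|\beta_i|+o(1)$, which is bounded away from $1$.
The reflected point $y'=2y_i-y$ is thus within $o(1)$ of a fixed compact subset of the open $i$-th side, and so $h_j(y')>0$ for $j\neq i$.
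But $V_1+y'\in Z$ by the symmetries of $Z$, and hence $h_i(y')\le0$.
Now
\[
2|y-y_i|^2=h_i(y)+h_i(y')\le0,
\]
so $y=y_i$.

\emph{The polygon.}
Scale the tori so that they converge to the original $T^*$.
Then $\rho\to\diam(T^*)$.
Put $\mu_i=\|c_i\|^2-\rho^2$.
By~\eqref{eq:margins}, $\mu_1$ has order $R^{-2}$, and $\mu_i/\mu_1\to25/6$ for $i=2,3$.
For fixed odd $z>1$ we have $w^2-w_z^2\sim(z-1)\ell^2/(2m)$ as $m\to\infty$.

Both $|E|$ and $1/\mu_1$ have order $R^2$.
So by the prime number theorem, there is an odd prime $m'$ not dividing $|E|$ such that $m=27m'$ is asymptotic to $3\ell^2/\mu_1$.
Then (T1) holds, and $w^2-w_7^2\sim\mu_1$.
Scale $T$ once more, by a factor $1+o(1)$, to make $w^2-w_7^2=\mu_1$.
Since $24<25<26$, for large $R$ we get $w^2-w_{25}^2<\mu_i<w^2-w_{27}^2$ for $i=2,3$.
This is (T4).
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

The circle is not universal, while some flat 3-tori are.
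The circle factor in our construction serves to delete unwanted sites and to let edges cross, and we do not know how to do without it.

\begin{question}
Is any flat 2-torus universal?
\end{question}

The tori in Theorem~\ref{thm:main} are products, and they are very well approximated by tuned tori.

\begin{question}
Is the cubic torus $\R^3/\Z^3$ universal?
Is almost every flat 3-torus universal?
\end{question}

Lemmas~\ref{lem:rigid} and~\ref{lem:flex} both use the convexity of the Euclidean norm, which has no counterpart at large distances in positive curvature.
Corollary~\ref{cor:all} gives universal metrics on $S^n$ for $n\ge4$, but they are far from round.

\begin{question}
Is some round sphere universal?
\end{question}

Finally, our proof uses a different interval of scales for each complex, and these intervals approach the diameter.

\begin{question}
Does $\vr{M}{r}$ have the homotopy type of a finite complex for every flat torus $M$ and every $r>0$?
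\end{question}

\end{document}
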